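\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fu}{\mathcal{F}^{uu}}
\newcommand{\Fs}{\mathcal{F}^{ss}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimal strong foliations for the Berger--Carrasco example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Berger--Carrasco diffeomorphism of $\T^4$ is a partially hyperbolic skew product whose two-dimensional center has no dominated splitting. Carrasco and Obata showed that it is robustly topologically mixing. We prove that both of its strong foliations are minimal, and remain so under every $C^2$-small perturbation. We also prove that on a $C^1$-open and dense subset of a neighborhood of the example both strong foliations are minimal and $\T^4$ is a homoclinic class.
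\end{abstract}

\section{Introduction and Main Theorem}

A partially hyperbolic diffeomorphism $g$ of a closed manifold preserves a strong unstable foliation $\Fu_g$ and a strong stable foliation $\Fs_g$. A foliation is \emph{minimal} if all its leaves are dense. If one of the strong foliations is minimal, then $g$ is topologically mixing. Minimality is harder to prove than mixing, because it concerns every single leaf, and it is harder still to show that it survives perturbations. The results closest to ours use the following mechanisms.

\begin{itemize}
\item[-] \emph{One-dimensional center.} Bonatti, D\'iaz and Ures \cite{BDU} proved that, $C^1$-open and densely among robustly transitive partially hyperbolic diffeomorphisms in dimension three, one of the strong foliations is minimal. Crovisier and Potrie \cite{CP} recently obtained both foliations, for non-Anosov systems with one-dimensional center in any dimension.

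\item[-] \emph{Property SH.} Pujals and Sambarino \cite{PS} showed that minimality of $\Fs$ is robust if every strong unstable leaf contains an orbit that expands the whole center. Pi\~neyr\'ua \cite{Pi} introduced a saddle version of this property, and asked whether it leads to a criterion for robust minimality.

\item[-] \emph{Topological drift.} Avila, Crovisier and Wilkinson \cite{ACW} proved that minimality of $\Fu$ is $C^1$-robust among $C^{1+}$ Anosov diffeomorphisms with one-dimensional expanding center, if $E^{uu}\oplus E^{ss}$ is not integrable. They use crossings of nearby leaves seen along the stable direction, which is a codimension one phenomenon.

\item[-] \emph{Measure rigidity.} Adapting work of Brown and Rodriguez Hertz \cite{BRH}, Obata \cite{Ob2} found $C^2$-open sets of skew products, near the example below, with a unique $u$-Gibbs measure, which has full support. For those maps the orbit of each strong unstable leaf is therefore dense.
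\end{itemize}

Let $\T^2=\R^2/2\pi\Z^2$, and let $A\in \mathrm{SL}(2,\Z)$ have eigenvalues $0<\mu^{-1}<1<\mu$. For $N>0$ let $K=N$ or $K=2N$.\footnote{Both normalizations of the standard map appear in \cite{CO}. Our proofs cover both.} With $\omega=(z,w)$ and $P_x(x,y)=(x,0)$, define on $\T^4=\T^2\times\T^2$
\[
f_N(x,y,\omega)=\big((2x-y+K\sin x,\,x)+P_xA^{[N]}\omega,\ A^{[2N]}\omega\big).
\]
For large $N$ this map is partially hyperbolic, and its center is tangent to the $(x,y)$-tori. It is non-uniformly hyperbolic \cite{BC} and stably ergodic \cite{Ob1}, and its $C^2$-small perturbations have a unique SRB measure, which is exponentially mixing \cite{COSY}. Carrasco and Obata \cite{CO} proved that every $C^1$-small perturbation of $f_N$ is topologically mixing. They left open whether the strong foliations are minimal, robustly or not, and whether $\T^4$ is a homoclinic class for $C^1$-small perturbations. The first three mechanisms above do not apply to $f_N$: its center is two-dimensional, and area along the center is preserved.

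\begin{maintheorem}
For every sufficiently large $N$ there is a $C^1$-neighborhood $\cU$ of $f_N$ with the following properties.
\begin{itemize}
\item[(A)] Both strong foliations of $f_N$ are minimal. The same holds for every diffeomorphism in a $C^2$-neighborhood of $f_N$.
\item[(B)] There is a $C^1$-open and dense set $\mathcal O\subset\cU$ such that, for every $g\in\mathcal O$, both strong foliations are minimal, $g$ and $g^{-1}$ have property SH, and $\T^4$ is the homoclinic class of a hyperbolic periodic point.
\end{itemize}
\end{maintheorem}

\begin{remark}
The perturbations need not be skew products or preserve volume. Part (B) shows that $f_N$, which does not have property SH, is a $C^1$-limit of maps with $C^1$-robustly minimal strong foliations. We do not decide whether minimality, or the homoclinic class property, holds on all of $\cU$. Even for Anosov diffeomorphisms with one-dimensional center, the robustness theorem of \cite{ACW} needs more than $C^1$ regularity.
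\end{remark}

For (A) we build longer and longer chains of nearby points inside the closure of a leaf. Producing such points by sliding along strong unstable leaves is the drift idea of \cite{ACW}. In our setting leaves need not cross, the displacement obtained by sliding has an uncontrolled direction, and the center has no invariant line. We replace the crossing by a pigeonhole argument, and we restore alignment by choosing the future orbit. For (B) we use a random perturbation, in the tradition of \cite{MY,ACW1}; an argument of this kind is also announced in \cite{ACW} for one-dimensional center. We then create property SH near a neutral periodic point. As in \cite{CP}, robustness comes from \cite{PS}.

\section{Preliminaries}

\subsection{Partial hyperbolicity and perturbation tools}

We write $E^{ss}\oplus E^c\oplus E^{uu}$ for the partially hyperbolic splitting. Compact pieces of strong leaves depend continuously on the point and on the diffeomorphism in the $C^1$ topology \cite{HPS}. The following results are used only for part (B).

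\begin{definition}
A partially hyperbolic diffeomorphism $g$ has \emph{property SH} if there are $C>0$ and $\sigma>1$ such that every strong unstable disc of radius $1$ contains a point $m$ with $|Dg^nv|\ge C\sigma^n|v|$ for all $n,j\ge0$ and $v\in E^c(g^jm)$.
\end{definition}

\begin{theorem}[\cite{PS}]\label{t.PS}
If $g$ has property SH and $\Fs_g$ is minimal, then $\Fs_{g'}$ is minimal for all $g'$ in a $C^1$-neighborhood of $g$.
\end{theorem}

\begin{theorem}[\cite{ABC}, Theorem 3.5]\label{t.ABC}
If a $C^1$-generic diffeomorphism is transitive, then the periodic measures are dense among its invariant probability measures, and so are the measures with full support.
\end{theorem}

\begin{theorem}[\cite{BDP}, Proposition 3.1]\label{t.BDP}
Consider a two-dimensional linear cocycle over a set of periodic orbits, bounded together with its inverse, whose return maps preserve orientation. If it has no dominated splitting, then for each $\eps>0$ some $\eps$-perturbation of it has non-real eigenvalues along one of the orbits.
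\end{theorem}

We also use Franks' lemma \cite{Fr}. On the torus it says that a small perturbation of $Dg$ along a periodic orbit is realized by a $C^1$-small perturbation of $g$ that keeps the orbit and is affine near it.

\subsection{Estimates for the example}

Write $f=f_N$, $B=A^{[2N]}$, $L=\mu^{[2N]}$ and $\kappa=K+4$. Thus $L$ is exponentially large in $N$, while $K$ and $\kappa$ are linear in $N$. We first take $N$ large, and then take $\cU$ small. A constant $C$ may depend on $N$.

Decompose $\omega$ along the unstable and stable directions of $A$, and let $z^u,z^s$ be the first coordinates of the two components. On the universal cover we use the linear coordinates
\[
U=\mu^{[N]}z^u/L,\qquad S=\mu^{-[N]}z^s,\qquad X=x-U,\qquad Y=y-S,
\]
with the maximum norm. In these coordinates
\[
f(X,Y,U,S)=(2x+K\sin x-Y,\ x-S/L,\ LU,\ S/L),\qquad x=X+U.
\]
With $c(x)=2+K\cos x$, the derivative is
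\begin{equation}\label{e.Df}
dX'=c(x)(dX+dU)-dY,\quad dY'=dX+dU-dS/L,\quad dU'=L\,dU,\quad dS'=dS/L.
\end{equation}
We use three facts about the lattice defining $\T^4$. It contains the translations of $(X,Y)$ by $2\pi\Z^2$. Its projection to the $(U,S)$-plane is a $B$-invariant lattice that is $\frac14$-dense and meets the axes only at $0$. Finally, $z$ is a linear combination of $U$ and $S$ with both coefficients of order $L^{1/2}$.

The involution $(X,Y,U,S)\mapsto(Y,X,S,U)$ conjugates the lift of $f$ to its inverse and preserves these three facts (compare \cite[Lemma 1]{BC}). So every statement below has a symmetric version for $g^{-1}$.

A \emph{$uu$-curve} is a $C^1$ curve tangent to the cone $\max(|dX|,|dY|,|dS|)\le (4K/L)|dU|$. By \eqref{e.Df}, each $g\in\cU$ maps $uu$-curves to $uu$-curves and multiplies their length by a factor in $[0.9L,1.1L]$. Its strong unstable leaves are $uu$-curves, and $\|Dg^{\pm1}\|\le 2L$. Along a $uu$-curve $x$ and $z$ are monotone, and their speeds are constant up to a factor that tends to $1$ as $N\to\infty$.

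\begin{lemma}\label{l.shadow}
Let $g\in\cU$, and let $\gamma\subset\R^4$ be a $uu$-curve defined for all $U\in\R$. If $m$ is within distance $\eps$ of $\gamma$, then for each $n$ there is $m'\in\gamma$ with $|g^jm'-g^jm|\le4\kappa^j\eps$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Let $m_j\in g^j\gamma$ have the same $U$-coordinate as $g^jm$, and put $d_j=|m_j-g^jm|$. Then $d_0\le2\eps$. By \eqref{e.Df}, the vector $gm_j-g^{j+1}m$ has norm at most $(K+3.5)d_j$, and its $U$-component is at most $d_j/2$. Hence $|m_{j+1}-gm_j|\le d_j/2$ and $d_{j+1}\le\kappa d_j$. For $m'=g^{-n}m_n$ we get $|g^jm'-m_j|\le\sum_{i\ge j}(2/L)^{i+1-j}d_i\le\kappa^jd_0$.
\end{proof}

A \emph{$u$-square} of radius $r$ is the graph of a $C^1$ map $(X,U)\mapsto(Y,S)$, with derivative of norm at most $\frac1{10}$, over a square of radius $r$. It is \emph{large} if $r=10$. We define $s$-squares symmetrically. The next two lemmas are a version of the mixing argument of \cite{CO}.

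\begin{lemma}\label{l.squares}
Let $g\in\cU$.
\begin{enumerate}
\item If $\Sigma$ is a $u$-square of radius $r\le\frac1{10}$ centered at $m$, and $|\cos x(m)|\ge\frac12$, then $g(\Sigma)$ contains a $u$-square of radius $Kr/5$ centered at $g(m)$.
\item If $V$ is open and non-empty, then for all large $n$ the set $g^n(V)$ contains a large $u$-square and $g^{-n}(V)$ contains a large $s$-square.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|\cos x|\ge0.3$. The image of a unit tangent vector satisfies $|dY'|,|dS'|\le3$ and $\max(|dX'|,|dU'|)>K/5$. To see the last inequality, use $dU'$ when $|dU|\ge K/L$, and $dX'$ otherwise. So $g$ induces a local diffeomorphism of the $(X,U)$-plane that expands by more than $K/5$, and (1) follows by lifting paths.

Every $uu$-curve of length $10$ contains a subcurve of length $\frac12$ on which $|\cos x|\ge\frac12$, and the image of this subcurve is longer than $10$. Taking nested subcurves, we find a point $m$ in an iterate of $V$ whose whole forward orbit satisfies $|\cos x|\ge\frac12$. Apply (1) repeatedly to a small flat square centered at $m$.
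\end{proof}

A \emph{$u$-plate} is a continuous map $\Pi:[-10,10]^2\to\R^4$ such that $|\Pi(a,b)-m-(a,0,b,0)|\le2$ for some $m$ and all $(a,b)$. Large $u$-squares are examples.

\begin{lemma}\label{l.cross}
In $\T^4$, every $u$-plate meets every large $s$-square.
\end{lemma}

\begin{proof}
Lift the $s$-square so that its center is within distance $\pi$ of $m$, and write it as $(X,U)=\psi(Y,S)$. The map $(a,b)\mapsto(a,b)-(X,U)(\Pi(a,b))+\psi\big((Y,S)(\Pi(a,b))\big)$ is well defined, and its values have norm at most $\pi+3<10$. A fixed point, given by Brouwer's theorem, is an intersection.
\end{proof}

In particular, all $g\in\cU$ are topologically mixing.

\subsection{Holonomies}

The map $f$ is $2$-normally hyperbolic at its center foliation. By \cite[Chapters 6 and 7]{HPS}, each $g\in\cU$ has a center foliation, leaf conjugate to that of $f$, whose leaves are graphs over the $(x,y)$-torus. Parametrizing the leaves by $p=(x,y)$ gives a homeomorphism $\Phi$, close to the identity, such that
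\[
\Phi^{-1}g\,\Phi(p,\omega)=(G_\omega(p),B\omega).
\]
If $g$ is $C^2$, then so is $G_\omega$, and it depends continuously on $(g,\omega)$ in the $C^2$ topology. We may assume $\|DG_\omega^{\pm1}\|\le\kappa$.

In these coordinates each strong leaf is a graph over a stable or unstable line of $B$. This defines holonomies $H^u_U$, from the fiber over $\omega$ to the fiber over $\omega+(U,0)$, and $H^s_S$, to the fiber over $\omega+(0,S)$. We omit base points when they are clear, and write $G^n$ for the composition of fiber maps along an orbit. Thus
\begin{equation}\label{e.equiv}
G\circ H^u_U=H^u_{LU}\circ G,\qquad G\circ H^s_S=H^s_{S/L}\circ G.
\end{equation}
The regularity in the next lemma is well known (see \cite{Ob1}). We include a proof for the sake of the explicit estimates.

\begin{lemma}\label{l.hol}
There is a $C^2$-neighborhood $\cV\subset\cU$ of $f$ such that, for $g\in\cV$ and $|U|,|S|\le10$:
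\begin{enumerate}
\item $H^u_U$ and $H^s_S$ are diffeomorphisms with $C^{3/2}$ norm at most $C$, and they depend continuously on $\omega,U,S$ in the $C^1$ topology;
\item $H^u_U$ is $L^{-1/2}$-close, in the $C^1$ topology, to the translation by $(U,0)$;
\item $d_{C^0}(H^s_SH^u_U,\,H^u_UH^s_S)\le C|S|^{0.4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $j\ge0$ with $1\le L^j|U|\le L$. A strong unstable arc realizing $H^u_U$ is the image under $g^{-j}$ of an arc of length at most $2L$. Hence
\begin{equation}\label{e.holder}
d_{C^0}(H^u_U,\id)\le C|U|^{0.9},
\end{equation}
and the same holds for $H^s_S$. By \eqref{e.equiv}, $d_{C^0}(G_{\omega+(U,0)},G_\omega)\le C|U|^{0.9}$ for $|U|\le10/L$. Interpolating with the $C^2$ bound, the $C^1$ distance between these maps is at most $C|U|^{0.45}$.

Put $\omega'=\omega+(U,0)$ and $H_n=G^n_{B^{-n}\omega'}\circ(G^n_{B^{-n}\omega})^{-1}$. By \eqref{e.equiv} and \eqref{e.holder}, $H_n\to H^u_U$ uniformly. We obtain $H_{n+1}$ by inserting the map $E_n=G_{B^{-n-1}\omega'}\circ G_{B^{-n-1}\omega}^{-1}$ between the two factors of $H_n$, and $E_n$ is $CL^{-0.45n}$-close to the identity in $C^1$. Since $\|D^2G^{\pm n}\|\le C\kappa^{2n}$, we get
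\[
d_{C^1}(H_{n+1},H_n)\le C\kappa^{3n}L^{-0.45n},\qquad \|D^2H_n\|\le C\kappa^{4n}.
\]
As $\kappa\le L^{0.01}$, the sequence converges in $C^1$, and $|DH^u_U(p)-DH^u_U(p')|\le C(L^{0.04n}|p-p'|+L^{-0.42n})$ for all $n$. Optimizing in $n$ proves (1).

For $g=f$, the map $E_n$ is the translation by $(UL^{-n},0)$. So $H_1$ is the translation by $(U,0)$, and $d_{C^1}(H_{n+1},H_n)=O(\kappa^{3n}L^{-n})$ for $n\ge1$, with an absolute constant. The tails of the series are small uniformly in $g$, so (2) holds on a $C^2$-neighborhood of $f$.

For (3), pull the quadrilateral back by $G^j$, where $L^j$ is comparable to $|S|^{-1/2}$. Its four sides become $O(|S|^{1/2})$. By \eqref{e.holder} it then closes up to an error $C|S|^{0.45}$. Pushing forward multiplies the error by at most $\kappa^j$.
\end{proof}

\begin{lemma}\label{l.nonint}
After shrinking $\cV$, there is $\delta_0>0$ such that for all $g\in\cV$, all $(p,\omega)$, and all $S$ with $L^{-1/2}\le|S|\le L^{1/2}$,
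\[
\max_{0\le U\le7}\ d\big(H^s_{-S}H^u_UH^s_S(p),\,H^u_U(p)\big)\ge\delta_0.
\]
\end{lemma}

\begin{proof}
By compactness and continuity, it suffices to show that the maximum is non-zero for $f$. If it were zero, there would be two strong unstable arcs $m(U),m'(U)$ in $\R^4$, with $0\le U\le7$, such that $m'(U)$ lies on the strong stable leaf of $m(U)$, at $S$-distance $S$. By \eqref{e.Df}, its symmetric version, and the cone condition,
\[
\frac{dY}{dU}=\frac1L+O\Big(\frac K{L^2}\Big)\ \text{ along }E^{uu},\qquad
\frac{dY}{dS}=\frac{c(x)}L+O\Big(\frac{K^2}{L^2}\Big)\ \text{ along }E^{ss},
\]
with absolute constants. The first formula shows that $Y(m'(U))-Y(m(U))$ oscillates by $O(K/L^2)$. On each of the strong stable arcs, $x$ varies by $O(KL^{-1/2})$. So the second formula gives
\[
Y(m'(U))-Y(m(U))=\frac SL\big(c(x(m(U)))+O(K^2L^{-1/2})\big).
\]
Since $x(m(U))$ makes a full turn, this oscillates by at least $KL^{-3/2}$. This is a contradiction for large $N$.
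\end{proof}

\section{Chains in a lamination: proof of part (A)}

Fix $g\in\cV$ and use the coordinates given by $\Phi$. A \emph{lamination} is a non-empty closed union of strong unstable leaves; it need not be invariant. Its slices $\Lambda_\omega\subset\T^2$ are mapped onto each other by unstable holonomies. Every iterate of a lamination is a lamination. We must show that $\T^4$ is the only one.

A \emph{move} is a map $G\circ H^u_U$ with $0\le U\le7$. Given a point $p$ of a fiber and $c\in[2-K,2+K]$, Lemma \ref{l.hol}(2) lets us choose $U$ so that $c(x(H^u_Up))=c$. The derivative of this move at $p$ is then within $\frac1{100}$ of $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$, and its determinant has modulus at most $2$. We call it the move with \emph{parameter} $c$. By \eqref{e.equiv}, a composition of $n$ moves has the form $G^n\circ H^u_U$ with $0\le U\le8$.

The first lemma says that moves can project a small configuration onto a line, without collapsing two given vectors, and magnify it at a prescribed rate. We write $w=(w_1,w_2)$ for vectors, and call $|w_2/w_1|$ the slope of $w$.

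\begin{lemma}\label{l.expand}
Let $p$ be a point of a fiber, $e$ and $v$ non-zero vectors, $\lambda\in[0.6K,0.9K]$ and $n\ge2$. There is a composition $\Psi$ of $n$ moves such that $M=D\Psi(p)$, $E=Me$ and the linear form $\tau(w)=(Mw)_1/E_1$ satisfy:
\begin{enumerate}
\item $E$ has slope at most $\frac1{20}$, $\ \frac1{60}\le|E|/(\lambda^{n-1}|e|)\le60$, and $\|M\|\le60|E|/|e|$;
\item $|\tau(w)|\le60|w|/|e|$ and $|Mw-\tau(w)E|\le|w|$ for all $w$, and $|\tau(v)|\ge|v|/(60|e|)$;
\item for each $R\ge1$ there is $C_R$, depending only on $R$ and $N$, such that if $|E|\le1/C_R$ and $|p'-p|\le R|e|$, then $\|D\Psi(p')-M\|\le C_R|E|^{3/2}/|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\ne0$, at most one $c\in\{-1,0,1\}$ satisfies $|cw_1-w_2|<|w|/4$. Choose the parameter of the first move among these three values, avoiding the bad values for $e$ and for $v$. Its derivative $M_0$ has norm at most $3$. For $w=e$ and $w=v$, the vector $M_0w$ has slope at most $6$, and its first component has modulus at least $|w|/5$.

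The later moves have parameter $K/2$ or $K$ along the orbit of $p$. Call their derivatives $M_1,\dots,M_{n-1}$, and put $\rho_0=|e|$ and $\rho_j=|(M_{j-1}\cdots M_0e)_1|$. For $j\ge1$, the ratio $\rho_{j+1}/\rho_j$ lies in $[0.4K,0.6K]$ for the first parameter, and in $[0.9K,1.1K]$ for the second. Choose the parameter $K$ exactly when $\rho_j\le\rho_1\lambda^{j-1}$. By induction, $0.4\le\rho_j/(\rho_1\lambda^{j-1})\le2$.

Any product $M'$ of the matrices $M_j$, $j\ge1$, maps vectors of slope at most $30$ to vectors of slope at most $\frac1{20}$, and keeps the sign of the first component. Apply this to $w\pm w'$, where $w$ has slope at most $10$ and $|w'|\le|w_1|/2$. We get $|M'w'|\le2|(M'w)_1|$, that is,
\[
\|M'\|\,|w_1|\le4|(M'w)_1|.
\]
Hence $|(Mw)_1|\ge\|M\||w|/60$ for $w=e$ and $w=v$. This proves (1) and the two bounds on $\tau$. Moreover,
\[
|Mw-\tau(w)E|=|\det M|\,|\det(w,e)|/|E_1|\le2^{n+1}|w||e|/|E|\le|w|.
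\]

For (3), the same inequality gives $\|M_{i-1}\cdots M_j\|\le60\rho_i/\rho_j$ for $0\le j\le i\le n$. Let $M'_j$ be the derivatives of the moves along the orbit of $p'$. Suppose that $\|M'_{j-1}\cdots M'_0\|\le120\rho_j/\rho_0$ for all $j<i$ and all $p'$ in the ball. Then the orbits of $p$ and $p'$ are $120R\rho_j$-close at time $j$, so $\|M'_j-M_j\|\le C(R\rho_j)^{1/2}$. Telescoping, and using the geometric growth of $\rho_j$,
\[
\|M'_{i-1}\cdots M'_0-M_{i-1}\cdots M_0\|\le CR^{1/2}\frac{\rho_i}{\rho_0}\sum_{j<i}\rho_j^{1/2}\le C'R^{1/2}|E|^{1/2}\frac{\rho_i}{\rho_0}.
\]
If $|E|$ is small, this closes the induction. The case $i=n$ is (3).
\end{proof}

\begin{definition}
A \emph{$k$-chain of size $r$} in a lamination $\Lambda$ is a list of points $p_0,\dots,p_k$ of one slice of $\Lambda$ such that
\[
|p_j-p-t_je|\le r^{5/4}\qquad(0\le j\le k)
\]
for some point $p$, some vector $e$ with $10^{-10}r\le|e|\le r$, and some numbers $0=t_0<\dots<t_k$. We require that $10^{-5}\le t_{j+1}-t_j\le1$, and that $t_k\ge1$ if $k\ge1$.
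\end{definition}

\begin{proposition}\label{p.chains}
For each $k\ge0$ there is $r_k>0$ such that every lamination contains a $k$-chain of size $r$, for every $r\le r_k$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k$, and fix a lamination $\Lambda$ and a small $\bar r>0$. We build a $(k+1)$-chain of size $\bar r$ in $\Lambda$ as a limit, as $r\to0$, of configurations that come from $k$-chains of size $r$. Constants in $O(\cdot)$ depend only on $N$ and $k$, and $o(\cdot)$ refers to $r\to0$. Put
\[
n=\Big\lfloor\frac{\log(1/r)}{\log(0.75K)}\Big\rfloor,\qquad
\nu=\Big\lceil\frac{20\log(1/r)}{\log L}\Big\rceil,\qquad
\eps=\frac{20\log\kappa}{\log L}.
\]
Then $L^{-\nu}\le r^{20}$ and $\kappa^\nu=O(r^{-\eps})$. Note that $\eps\log K\to0$ as $N\to\infty$; in particular $\eps\le\frac1{100}$. Take a $k$-chain of size $r$ in $\Lambda^0=g^{-n}\Lambda$, over some $\omega_0$, with data $p_j,p,e,t_j$.

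Let $\Theta$ be any composition of at most $3\nu+O(1)$ maps $G^{\pm1}$ and $O(1)$ holonomies of length $O(1)$. Then $\Theta^{\pm1}$ has Lipschitz constant $O(r^{-3\eps})$, and $D\Theta$ has $\frac12$-H\"older constant $O(r^{-5\eps})$. So for small $r$,
\begin{equation}\label{e.affine}
r^{1+4\eps}\le|D\Theta(p)e|\le r^{1-4\eps},\qquad \Theta(p_j)=\Theta(p)+t_j\,D\Theta(p)e+O(r^{1.2}).
\end{equation}

\medskip\noindent\emph{Step 1: two copies that match along strong stable leaves.}
Fix a stable segment $J$ of length $1$ in the base. It meets every unstable segment of length $1$. So the image under $B^\nu$ of the unit unstable segment starting at $\omega_0$ meets $J$ in at least $L^\nu/3$ points. Over each of these points there is a copy of the chain, obtained by a map $G^\nu\circ H^u_U$.

Project the two endpoints of each copy to one fixed fiber over $J$, by stable holonomy. This gives at least $L^\nu/3$ elements of $\T^2\times\T^2$, so two of them are within distance $O(L^{-\nu/4})=O(r^5)$. The base points of these two copies differ by $(0,S_1)$ with $0<|S_1|\le1$. They are also joined by an unstable segment of length at most $L^\nu$. Non-zero vectors of the base lattice satisfy $|US|\ge1/C$, because the lattice is discrete and $B$-invariant. Hence $|S_1|\ge L^{-\nu}/C$.

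Choose $0\le i\le\nu+O(1)$ so that $S=L^iS_1$ satisfies $L^{-1/2}\le|S|\le L^{1/2}$, and apply $G^{-i}$ to both copies. We obtain maps $\Theta$ and $\Theta'$, which send $\Lambda^0_{\omega_0}$ to the slices of $g^{\nu-i}\Lambda^0$ over two points $\omega$ and $\omega+(0,S)$, and such that
\begin{equation}\label{e.match}
d\big(\Theta(p_j),H^s_{-S}\Theta'(p_j)\big)=O(r^4)\qquad\text{for }j\in\{0,k\}.
\end{equation}

\medskip\noindent\emph{Step 2: sliding the copies apart.}
For $0\le U\le7$ put
\[
\Theta_U=G^\nu H^u_U\,\Theta,\qquad \Theta'_U=G^\nu H^s_{-S}H^u_U\,\Theta',\qquad e_U=D\Theta_U(p)e.
\]
The two maps take values in the same fiber, and both satisfy \eqref{e.affine}. The function
\[
\Delta(U)=\max_{j\in\{0,k\}}d\big(\Theta_U(p_j),\Theta'_U(p_j)\big)/|e_U|
\]
is continuous, and $\Delta(0)=o(1)$ by \eqref{e.match}. By \eqref{e.match} and Lemma \ref{l.nonint}, for some $U$ the numerator is at least $\kappa^{-\nu}\delta_0/2$, so $\Delta(U)>1$. We can therefore fix $U$ with $\Delta(U)=10^{-3}$.

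Put $q=\Theta_U(p)$, $\bar e=e_U$, and $v_j=\Theta'_U(p_j)-\Theta_U(p_j)$ for $j\in\{0,k\}$. Both vectors $v_j$ have norm at most $10^{-3}|\bar e|$. One of them, which we call $v$, has exactly this norm. By \eqref{e.affine},
\begin{equation}\label{e.two}
\Theta_U(p_j)=q+t_j\bar e+o(|\bar e|),\qquad
\Theta'_U(p_j)=q+v_0+t_j\Big(\bar e+\frac{v_k-v_0}{t_k}\Big)+o(|\bar e|).
\end{equation}
For $k=0$ the term containing $t_j$ is omitted. All these points lie within distance $(2k+2)|\bar e|$ of $q$.

\medskip\noindent\emph{Step 3: projecting and magnifying.}
Let $n'=n-2\nu+i$, and define $\lambda$ by $\lambda^{n'-1}|\bar e|=\bar r/100$. For small $r$ we have $(1-3\eps)n\le n'\le n$. Together with \eqref{e.affine}, this gives $|\log\lambda-\log(0.75K)|\le10\eps\log K$. So $\lambda\in[0.6K,0.9K]$. Apply Lemma \ref{l.expand} at $q$, with the vectors $\bar e$ and $v$, with $n'$ moves and with $R=2k+2$. Then $\bar r/6000\le|E|\le0.6\bar r$, and for small $\bar r$,
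\[
\Psi(q+w)=\Psi(q)+\tau(w)E+O(\bar r^{3/2})+o(1)\qquad\text{if }|w|\le R|\bar e|.
\]
By \eqref{e.two}, up to an error $O(\bar r^{3/2})+o(1)$, the images of the two copies are the points
\[
\Psi(q)+t_jE\qquad\text{and}\qquad\Psi(q)+(a+bt_j)E,
\]
where $a=\tau(v_0)$ and $a+bt_k=t_k+\tau(v_k)$. We have $|\tau(v_0)|,|\tau(v_k)|\le0.06$ and $|\tau(v)|\ge1/60000$.

Suppose $k\ge1$. Then $|b-1|\le0.12$, because $t_k\ge1$. Look at the end of the two lists $(t_j)$ and $(a+bt_j)$ that corresponds to $v$. There one list extends beyond the other, by the amount $|\tau(v)|$. Add this extreme point to the other list. We get $k+2$ points that satisfy the requirements for a $(k+1)$-chain of size $\bar r$, with vector $E$ or $bE$. If $k=0$, we use the two points and the vector $\tau(v)E$.

\medskip\noindent\emph{Step 4: passing to the limit.}
The points $\Psi\Theta_U(p_j)$ lie in a slice of $g^n\Lambda^0=\Lambda$. We claim that the points $\Psi\Theta'_U(p_j)$, which are in the same fiber, are at distance $o(1)$ from $\Lambda$.

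By \eqref{e.equiv}, $\Theta'_U(p_j)=H^s_{-S'}(y_j)$, where $S'=L^{-\nu}S=O(r^{20})$ and $y_j$ lies in a slice of $g^{2\nu-i}\Lambda^0$. Write $\Psi=G^{n'}H^u_{U'}$. By Lemma \ref{l.hol}(3), and since $\kappa^{n'}\le r^{-2}$, the point $\Psi\Theta'_U(p_j)$ is within distance $O(r^6)$ of
\[
G^{n'}H^s_{-S'}H^u_{U'}(y_j)=H^s_{-S'/L^{n'}}\big(G^{n'}H^u_{U'}(y_j)\big).
\]
The point in parentheses belongs to $\Lambda$, and the length of the last holonomy tends to $0$. This proves the claim.

Let $r\to0$ along a subsequence for which all the data converge. Since $\Lambda$ is closed, the limit points lie in one slice of $\Lambda$. The remaining error is $O(\bar r^{3/2})$. It is at most $\bar r^{5/4}$ for all $\bar r$ below a bound $r_{k+1}$ that does not depend on $\Lambda$.
\end{proof}

Call a curve in a fiber \emph{horizontal of width $\ell$} if it is the graph of a $\frac1{10}$-Lipschitz function of $x$ over an interval of length $\ell$.

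\begin{lemma}\label{l.curve}
Every lamination has a slice that contains a horizontal curve of width $20$.
\end{lemma}

\begin{proof}
Let $C_2$ be the constant of Lemma \ref{l.expand}(3) for $R=2$. Fix $r_*\le1/C_2$ with $C_2r_*^{1/2}\le\frac1{50}$. Given a lamination $\Lambda$, an integer $k\ge1$ and a very small $r$, define $n$ as in the previous proof and take a $k$-chain of size $r$ in $g^{-n}\Lambda$. Apply Lemma \ref{l.expand} at $p$ to the vector $t_ke$, with $n$ moves and with $\lambda^{n-1}|t_ke|=r_*/60$. This is allowed, because $\lambda\to0.75K$ as $r\to0$.

By items (1) and (3) of that lemma, $\Psi$ maps the segment from $p$ to $p+t_ke$ onto a horizontal curve of width between $r_*/4000$ and $2r_*$. Each point of the segment is within distance $2|e|$ of some $p_j$, and $\|D\Psi\|\le61r_*/|t_ke|$ on the ball of radius $2|t_ke|$ around $p$. So each point of the curve is within distance $122r_*/t_k$ of the slice of $\Lambda$. Since $t_k\ge10^{-5}k$, letting $k\to\infty$ gives a horizontal curve of width $r_*/4000$ in a slice of $\Lambda$.

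Consider now a horizontal curve of width $\ell\le\frac1{10}$. The move with parameter $K$ at its midpoint maps it to a horizontal curve of width at least $K\ell/2$. So a fixed number $j$ of moves, applied to subcurves, turns width $r_*/4000$ into width $20$. Apply the first part of the proof to $g^{-j}\Lambda$.
\end{proof}

\noindent\textbf{Proof of part (A).}
Let $\Lambda$ be the closure of a strong unstable leaf, and let $V$ be open and non-empty. By Lemma \ref{l.squares}, some $g^{-n}(V)$ contains a large $s$-square. By Lemma \ref{l.curve}, the lamination $g^{-n}\Lambda$ contains a horizontal curve $\gamma:[-10,10]\to\T^2$, parametrized by $x$, over some $\omega$. By Lemma \ref{l.hol}(2), and since $X=x-U$, the map
\[
(a,b)\mapsto\Phi\big(H^u_b\gamma(a),\,\omega+(b,0)\big)
\]
lifts to a $u$-plate. Its image lies in $g^{-n}\Lambda$, and it meets the $s$-square by Lemma \ref{l.cross}. Hence $\Lambda$ meets $V$, and $\Fu_g$ is minimal. The symmetric argument applies to $\Fs_g$. \qed

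\section{Robust minimality: proof of part (B)}

We return to the original coordinates. From now on, diffeomorphisms are only assumed to be $C^1$.

\subsection{A random perturbation}

An \emph{arc} is a $uu$-curve on which $|\cos x|\ge\frac12$ and along which $z$ runs exactly once through $[-\frac12,\frac12]$ or through $[\pi-\frac12,\pi+\frac12]$, modulo $2\pi$. We call it \emph{inner} in the first case and \emph{outer} in the second. A map in $\cU$ multiplies the $z$-extent of $uu$-curves by a factor in $[L/2,2L]$. Along the image of an arc, $x$ makes many turns at nearly constant speed, and it is nearly constant during each turn of $z$. Therefore:
\begin{equation}\label{e.arcs}
\text{the image of an arc contains at least $L/100$ arcs of each kind with $|\cos x|\ge0.6$.}
\end{equation}

\begin{proposition}\label{p.random}
Let $g\in\cU$, and let $F\subset\T^4$ be finite. There is a neighborhood $O$ of $F$ with the following property. For every non-empty open set $V$, there is $g'$, arbitrarily $C^1$-close to $g$ and equal to $g$ on $O$, such that every leaf of $\Fu_{g'}$ meets $V$.
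\end{proposition}

\begin{proof}
Let $Z=z(g(F))\cup\{\pm\frac12\}$. Choose $j_0$ with $(L/100)^{j_0}>\#Z$, and put $\theta=(2L)^{-j_0}/5$. We will take
\[
g'=T\circ g,\qquad T(x,y,z,w)=(x+\psi(z),y,z,w),
\]
where $\psi$ is supported in $(-\frac12,\frac12)$ and vanishes on the $\theta$-neighborhood of $Z$. Then $g'=g$ on a neighborhood $O$ of $F$ that does not depend on $V$.

By Lemma \ref{l.squares}, there are $n_V$, $\rho\in(0,1)$ and a large $s$-square $D$ whose closed $\rho$-neighborhood is contained in $g^{-n_V}(V)$. For small $\delta>0$, let $n$ be the least integer with $(K/5)^n\delta\ge10$, and put
\[
h=\delta^{1/2},\qquad \eps=\rho\kappa^{-n}/4.
\]
Since $N$ is large, $\eps\ge c\,\delta^{1.1}$. In this proof $c$ and $C$ denote positive constants that do not depend on $\delta$.

Take a smooth partition of unity $\psi_j(z)=\psi_0(z/h-j)$, with $\psi_0$ supported in $(-1,1)$. Let $\psi=\sum\xi_j\psi_j$, where the sum is over those $j$ for which $\psi_j$ satisfies the support conditions above, and the $\xi_j$ are independent and uniformly distributed in $[-10\delta,10\delta]$. For every outcome, $T$ is $C\delta^{1/2}$-close to the identity in $C^1$.

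\medskip\noindent\emph{Step 1: one arc has many targets.}
Let $\ell$ be an inner arc in a leaf of $\Fu_g$. A \emph{level $j$ subarc} of $\ell$ is one whose first $j$ images lie in outer arcs, and whose $j$-th image is a whole outer arc. By \eqref{e.arcs}, each level $j$ subarc contains at least $L/100$ subarcs of level $j+1$. Distinct subarcs of level $j$ are at $z$-distance at least $(2L)^{-j}$. So some subarc of level $j_0$ stays at $z$-distance at least $2\theta$ from $Z$.

Inside it, consider the largest level $j$ with $(2L)^{-j}\ge10h$, and pass to nested subarcs. We obtain at least $c\,h^{-0.9}=c\,\delta^{-0.45}$ points $m_i\in\ell$, whose $z$-coordinates are $10h$-separated, and all of whose positive iterates lie in outer arcs.

The translates of $\ell$ in the $x$-direction sweep out a surface that contains a $u$-square of radius $10(K/5)^{-n}\le\delta$ centered at $m_i$. By Lemmas \ref{l.squares}(1) and \ref{l.cross}, this square contains a point $m_i^*$ such that
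\[
g^nm_i^*\in D,\qquad |g^jm_i^*-g^jm_i|\le10(K/5)^{j-n}\quad(0\le j\le n).
\]
Write $m_i^*=\ell(z_i)+\eta_i\,\partial_x$, where $\ell$ is parametrized by $z$. Then $|z_i-z(m_i)|\le C\delta$ and $|\eta_i|\le2\delta$. The numbers $z_i$ and $\eta_i$ do not depend on $\psi$.

Say that $\ell$ \emph{succeeds} if $|\psi(z_i)-\eta_i|\le\eps/2$ for some $i$. Each $\psi(z_i)$ is a convex combination of two of the variables $\xi_j$, and different indices $i$ involve disjoint pairs. Condition on the variable with the smaller weight lying in $[-\delta,\delta]$. This shows that each of these independent events has probability at least $c\,\eps/\delta\ge c\,\delta^{0.1}$. So $\ell$ fails with probability at most $\exp(-c\,\delta^{-0.35})$.

\medskip\noindent\emph{Step 2: polynomially many arcs suffice.}
Let $k$ be the least integer with $8(2\kappa/L)^k\le\delta^2$. Take a $(2L)^{-2k}$-dense subset of $\T^4$ with at most $\delta^{-C}$ points. Let $\mathcal E$ be the family of inner arcs of $\Fu_g$ that pass through these points. For small $\delta$, Step 1 allows us to fix an outcome $\psi$ for which every arc in $\mathcal E$ succeeds.

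Let $W$ be a leaf of $\Fu_{g'}$. Apply \eqref{e.arcs} to $g'$ repeatedly, starting in $g'^{-k}W$. We find an inner arc $\gamma'\subset W$, with $|\cos x|\ge0.6$, such that $g'^{-j}\gamma'$ lies in an outer arc for $1\le j\le k$. Put $\gamma=T^{-1}\gamma'$. Since $T$ is the identity on outer arcs, $g^{-k}\gamma=g'^{-k}\gamma'$, and this curve has diameter at most $(2/L)^k$.

Work in $\R^4$, and take a point $a$ of the dense set that is $(2L)^{-2k}$-close to the midpoint of $\gamma$. Every point of $g^{-k}\gamma$ is within distance $2(2/L)^k$ of $g^{-k}a$. Apply Lemma \ref{l.shadow} to the leaf of $\Fu_g$ through $g^{-k}a$. It shows that the leaf through $a$ passes within distance $\delta^2$ of every point of $\gamma$. So this leaf contains an arc $\ell\in\mathcal E$ that is $C\delta^2$-close to $\gamma$, as a graph over $z$. Since $\ell$ succeeds, $\gamma'$ passes within distance $\eps/2+C\delta^2\le\eps$ of one of the points $m_i^*$.

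\medskip\noindent\emph{Step 3: the leaf reaches $V$.}
By Lemma \ref{l.shadow}, applied to $g$ and $W$, there is $m'\in W$ with $|g^jm'-g^jm_i^*|\le\rho\kappa^{j-n}$ for $0\le j\le n$. So $g^nm'$ is $\rho$-close to $D$. Moreover, there is $n_*$, independent of $\delta$, such that for $1\le j\le n-n_*$ the point $g^jm'$ is so close to an outer arc that it lies outside the support of $T$. Hence $g'^{\,n-n_*}m'=g^{n-n_*}m'$.

During the remaining $n_*+n_V$ iterates, $g'$ and $g$ differ by an amount that tends to $0$ with $\delta$. So $g'^{\,n+n_V}m'\in V$ if $\delta$ is small. The time $n+n_V$ is the same for all $W$, and $g'$ permutes the leaves. Therefore every leaf meets $V$.
\end{proof}

If every leaf of $\Fu_g$ meets an open set $V$, then by compactness there is $R$ such that every strong unstable segment of length $R$ meets $V$, for $g$ and for all nearby maps. Using a countable basis of open sets, Baire's theorem and symmetry, we conclude:
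\begin{equation}\label{e.generic}
\text{both strong foliations are minimal on a residual subset of $\cU$.}
\end{equation}

\subsection{Creating property SH}

\begin{lemma}\label{l.neutral}
Each of the following properties holds on a dense subset of $\cU$.
\begin{enumerate}
\item There is a periodic point $q$, of minimal period $P$, such that $g^P$ is affine near $q$ and $Dg^P|E^c(q)=\id$.
\item There is a periodic point whose two center eigenvalues have modulus less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that no $g\in\cU$ has a continuous invariant line field in $E^c$. The lift of $f$ to $\R^4$ fixes the points $(x,y,\omega)=(0,0,0)$ and $(\pi,\pi,0)$. Both are hyperbolic. The center eigenvalues are positive at the first point and negative at the second, and this persists for $g$. A line field on $\R^4$ is orientable, so the lift of $g$ would preserve its orientation everywhere or reverse it everywhere. This is impossible.

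Now let $g\in\cU$ be generic. The center leaf over $\omega=0$ is an invariant $C^1$ torus. For each $n$ it contains a point at which the Jacobian of $g^n$ along the leaf is $1$. A limit of the corresponding empirical measures is invariant, and the integral of $\log|\det Dg|_{E^c}|$ against it is $0$. By Theorem \ref{t.ABC}, there is a sequence of periodic orbits that converges to $\T^4$ in the Hausdorff topology, and on which the average of $\log|\det Dg|_{E^c}|$ tends to $0$.

A dominated splitting of $E^c$ over a tail of this sequence would extend to $\T^4$, and we have excluded this. Also, $Dg$ preserves the orientation of $E^c$. By Theorem \ref{t.BDP}, an arbitrarily small perturbation of $Dg|_{E^c}$ has non-real eigenvalues along one of these orbits, as far out in the sequence as we wish. Multiplying the matrices by a common scalar close to $1$, we can make the eigenvalues have modulus $1$, or modulus less than $1$. Leave $Dg$ unchanged on $E^{ss}\oplus E^{uu}$. In the second case, Franks' lemma gives (2).

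In the first case, perturb one matrix slightly so that the center return map has finite order, and apply Franks' lemma. Any point $q$ of the affine center plane that is close to the periodic point, and different from it, satisfies (1).
\end{proof}

We use the following finite-time form of property SH.
\begin{itemize}
\item[$(*)$] There are $R$ and $n_1$ such that every strong unstable segment of length $R$ contains in its interior a compact segment $\gamma$ with this property: for some $1\le n\le n_1$, the length of $g^n\gamma$ is greater than $R$, and $Dg^n$ expands all vectors of $E^c$ by more than $2$ at every point of $\gamma$.
\end{itemize}
By compactness, $(*)$ is a $C^1$-open condition. Applying it repeatedly and intersecting the nested segments gives property SH.

\begin{proposition}\label{p.SH}
Condition $(*)$ holds on a dense subset of $\cU$.
\end{proposition}

\begin{proof}
Start with $g$ and $q$ as in Lemma \ref{l.neutral}(1). Let $O$ be given by Proposition \ref{p.random} for the orbit of $q$. In affine coordinates $(a,u,s)\in\R^2\times\R\times\R$ centered at $q$,
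\[
g^P(a,u,s)=(a,\lambda_uu,\lambda_ss),\qquad|\lambda_s|<1<|\lambda_u|.
\]
After dilating the coordinates, we may assume that this formula holds on the box $\mathcal B=\{|a|,|u|,|s|\le10\}$, and that the sets $g^j\mathcal B$, $0\le j<P$, are disjoint and contained in $O$. We may also assume that on $\mathcal B$, for all maps close to $g$, the bundles $E^{uu}$ and $E^c$ are very close to the $u$-axis and to the $a$-plane.

Let $V=\{|a-(-2,0)|,|u|,|s|<\frac12\}$. By Proposition \ref{p.random}, we may assume that all leaves of $\Fu_g$ meet $V$, without changing $g$ on $O$. Then there is $R$ such that, for all maps close to $g$, every strong unstable segment of length $R$ contains in its interior a \emph{crossing segment}. By this we mean a segment going from $u=-1$ to $u=1$, on which $a\in[-3,-1]\times[-1,1]$ and $|s|\le1$. Fix $n_2$ so that, for all these maps, the $n_2$-th image of any strong unstable segment going from $u=-1$ to $u=1$ is longer than $R$.

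Let $M$ be a large number, to be chosen below. Take finitely many discs of a small radius $\epsilon$, whose centers have second coordinates that are $\epsilon/4$-dense in $[-1,1]$. Arrange them in sufficiently many columns, so that the concentric discs of radius $2M\epsilon$ are disjoint and contained in $(0,1)\times(-2,2)$. Let $\varphi$ be a smooth diffeomorphism of the plane that is supported in the larger discs and is a homothety of ratio $M$ on each small disc.

Let $\phi_t$ be the flow of a smooth vector field that is supported in $\{|a|<10\}$ and equals $\partial/\partial a_1$ on $[-4,4]^2$. Put $\chi_t=\varphi\circ\phi_t\circ\varphi^{-1}$. Take a smooth bump function $\beta(u,s)$, supported in $\{|u|,|s|<10\}$ and equal to $1$ on $\{|u|,|s|\le2\}$. Define
\[
g_t=g\circ T_t,\qquad T_t(a,u,s)=(\chi_{t\beta(u,s)}(a),u,s).
\]
For fixed $M$, we have $g_t\to g$ in $C^1$ as $t\to0$. On the part of $\mathcal B$ where $|u|,|s|\le2$,
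\[
g_t^P(a,u,s)=(\chi_t(a),\lambda_uu,\lambda_ss).
\]

Let $t>0$ be small. Take a crossing segment of $g_t$, and let $a_0$ be its $a$-coordinate at $u=0$. There is an integer $j\in[1/t,4/t]$ such that $a_0+(jt,0)$ is within distance $\epsilon/2$ of the center of a small disc. Let $\gamma$ be the part of the segment where $|u|\le|\lambda_u|^{-j}$. Along $\gamma$, the coordinate $a$ varies by much less than $\epsilon$, and it stays outside the support of $\varphi$. Therefore, at every point of $\gamma$,
\[
D\chi_t^{\,j}(a)=D\varphi\big(a+(jt,0)\big)=M\cdot\id .
\]
So $Dg_t^{jP}$ multiplies the $a$-component of every vector by $M$. It thus expands $E^c$ by at least $M/C$ on $\gamma$, where $C$ does not depend on $M$ or $t$.

The segment $g_t^{jP}\gamma$ goes from $u=-1$ to $u=1$. After $n_2$ more iterates it is longer than $R$, and the total expansion of $E^c$ is at least $(2L)^{-n_2}M/C$. Choose $M$ so that this number exceeds $2$, and then choose $t$ small. Then $g_t$ satisfies $(*)$.
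\end{proof}

\noindent\textbf{Proof of part (B).}
By Lemma \ref{l.neutral}(2), Proposition \ref{p.SH} and symmetry, there is an open and dense set $\mathcal O_1\subset\cU$ on which $g$ and $g^{-1}$ have property SH, and $g$ has a periodic point $q$ with contracting center. By \eqref{e.generic}, both strong foliations are minimal on a dense subset of $\mathcal O_1$. By Theorem \ref{t.PS}, applied to $g$ and to $g^{-1}$, each element of this subset has a neighborhood in $\mathcal O_1$ on which both strong foliations are minimal. Let $\mathcal O$ be the union of these neighborhoods. It is open and dense in $\cU$.

Let $g\in\mathcal O$. The point $q$ is hyperbolic. Its unstable manifold is its strong unstable leaf, which is dense. Its local stable manifold is a three-dimensional disc tangent to $E^{ss}\oplus E^c$. By minimality, every long enough strong unstable segment crosses this disc, necessarily transversally. So every segment of $W^u(q)$ has an iterate, by a multiple of the period of $q$, that meets $W^s(q)$ transversally. Hence the transverse homoclinic points of $q$ are dense in $W^u(q)$, and therefore in $\T^4$. This completes the proof of the Main Theorem. \qed

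\begin{thebibliography}{99}
\small

\bibitem{ABC} F. Abdenur, C. Bonatti and S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, \emph{Israel J. Math.} 183 (2011), 1--60.

\bibitem{ACW1} A. Avila, S. Crovisier and A. Wilkinson, $C^1$ density of stable ergodicity, \emph{Adv. Math.} 379 (2021).

\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms, arXiv:2504.01085.

\bibitem{BC} P. Berger and P. D. Carrasco, Non-uniformly hyperbolic diffeomorphisms derived from the standard map, \emph{Comm. Math. Phys.} 329 (2014), 239--262.

\bibitem{BDP} C. Bonatti, L. J. D\'iaz and E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003), 355--418.

\bibitem{BDU} C. Bonatti, L. J. D\'iaz and R. Ures, Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms, \emph{J. Inst. Math. Jussieu} 1 (2002), 513--541.

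\bibitem{BRH} A. Brown and F. Rodriguez Hertz, Measure rigidity for random dynamics on surfaces and related skew products, \emph{J. Amer. Math. Soc.} 30 (2017), 1055--1132.

\bibitem{CO} P. D. Carrasco and D. Obata, A new example of robustly transitive diffeomorphism, arXiv:1904.11788.

\bibitem{COSY} P. D. Carrasco, D. Obata, R. Saghin and J. Yang, Expanding on average diffeomorphisms, arXiv:2610.25559.

\bibitem{CP} S. Crovisier and R. Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms, arXiv:2607.04496.

\bibitem{Fr} J. Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971), 301--308.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \emph{Ann. of Math.} 154 (2001), 45--96.

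\bibitem{Ob1} D. Obata, On the stable ergodicity of Berger--Carrasco's example, arXiv:1802.06570.

\bibitem{Ob2} D. Obata, Open sets of partially hyperbolic skew products having a unique SRB measure, arXiv:2107.12916.

\bibitem{Pi} L. P. Pi\~neyr\'ua, Some hyperbolicity revisited and robust transitivity, arXiv:2302.01914.

\bibitem{PS} E. R. Pujals and M. Sambarino, A sufficient condition for robustly minimal foliations, \emph{Ergodic Theory Dynam. Systems} 26 (2006), 281--289.

\end{thebibliography}

\end{document}
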